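\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\fy}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Global dynamics above the standing waves]{Global dynamics above the standing waves\\ for the focusing nonlinear Klein-Gordon equation,\\ uniformly in the charge}
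\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakanishi and Schlag divided the real-valued solutions of the focusing cubic Klein-Gordon equation in $\R^3$ into nine sets according to their behavior in the two time directions, provided that the energy in the rest frame is at most slightly above the energy $m$ of the ground state. We prove this classification for complex-valued and vector-valued solutions, without symmetry, in the region
\[
 E<\sqrt{m^2+\e^2+|P|^2+q^2},
\]
where $E$, $P$, $q$ are the energy, momentum and charge, and $\e>0$ is independent of $P$ and $q$. The energy in the rest frame can thus be arbitrarily large. In each time direction a solution scatters, blows up in finite time, or is trapped by the ground state standing waves. The main ingredient is a one-pass theorem which is uniform up to the nonrelativistic limit. There finite speed of propagation is of no use, and we replace it by an estimate for the stress across planes. We also obtain a sharp scattering criterion valid at all energies.
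\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with large solutions of the focusing cubic nonlinear Klein-Gordon equation (NLKG)
\begin{equation}\label{NLKG}
 \ddot u-\De u+u=|u|^2u,\qquad u:\R^{1+3}\to\C^n,
\end{equation}
where $n\ge1$ is fixed. The phase space is $\vec u=(u,\dot u)\in\HH:=H^1\times L^2$, and no symmetry is imposed. Write $\LR{f|g}:=\Re\int f\cdot\bar g\,dx$. The energy, momentum and charge
\[
 E=\tfrac12\|\dot u\|_2^2+J(u),\qquad P=\LR{\dot u|\na u},\qquad q=\LR{\dot u|iu}
\]
are conserved, where $J(u):=\frac12\|u\|_{H^1}^2-\frac14\|u\|_4^4$. A solution \emph{scatters} if it approaches a free Klein-Gordon solution in $\HH$, and it \emph{blows up} if it cannot be continued in $\HH$ beyond a finite time. Let $Q$ be the positive radial solution of $-\De Q+Q=Q^3$ in $H^1$ \cite{Coff,Kwong}, and let $m:=J(Q)$. Then
\[
 \|Q\|_2^2=m,\qquad \|\na Q\|_2^2=3m,\qquad \|Q\|_4^4=4m.
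\]

For real-valued solutions with $E<m$, Payne and Sattinger \cite{PS} separated global existence from blow-up. Ibrahim, Masmoudi and Nakanishi \cite{IMN} proved that the global solutions scatter, by the method of Kenig and Merle \cite{KM}. Nakanishi and Schlag \cite{NS1} crossed this threshold. They showed that a real radial solution with $E<m+\e^2$ scatters, blows up, or is trapped by $\pm Q$ in each time direction, and that all nine combinations occur. In \cite{NS2} they removed the radial assumption, replacing $E$ by the energy in the rest frame. Analogous theorems are known in one dimension \cite{KNS}, for the energy-critical power \cite{Roy}, and for the radial cubic Schr\"odinger equation \cite{NS3}. Recently G\'omez and Krieger \cite{GK} made the scattering bounds in \cite{NS1} effective. In all of these Klein-Gordon results, the energy in the rest frame is at most slightly above that of the static ground state.

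For complex-valued solutions, $Q$ is only the lowest member of the family of standing waves
\begin{equation}\label{sw}
 u=\mu e^{i\om t}Q(\mu(x-y))\,e,\qquad |\om|<1,\quad \mu:=\sqrt{1-\om^2},
\end{equation}
where $y\in\R^3$ and $e\in\C^n$, $|e|=1$. They have $E=m/\mu$ and $q=\om m/\mu$. Together with their Lorentz transforms they therefore lie on the hyperboloid $E^2-|P|^2-q^2=m^2$. Ohta and Todorova \cite{OT} proved that they are unstable by blow-up, and Inui \cite{Inui} obtained a scattering and blow-up dichotomy strictly below them. We know of no classification at or above their level when $q\neq0$. We give one in
\[
 \HH^\e:=\big\{\vec u\in\HH\ \big|\ E<\sqrt{m^2+\e^2+|P|^2+q^2}\big\}.
\]
The distance to the standing waves of frequency $\om$ is measured in the natural scale:
\[
 d_\om(\vec u)^2:=\mu^{-1}\inf_\fy\Big[\|\na(u-\fy)\|_2^2+\mu^2\|u-\fy\|_2^2+\|\dot u-i\om u\|_2^2\Big],
\]
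where $\fy$ runs over the functions \eqref{sw} at $t=0$.

\begin{thm}\label{thm:main}
There are $\e_1,C>0$, depending only on $n$, such that for $0<\e\le\e_1$ every solution with $\vec u(0)\in\HH^\e$ has exactly one of the following behaviors in positive time.
\begin{enumerate}
\item[(S)] It is global and scatters.
\item[(B)] It blows up in finite time.
\item[(T)] It is global and trapped. This means that $E>|P|$ and that its Lorentz transform $\tilde u$ with zero momentum satisfies
\[
 d_\om(\vec{\tilde u}(t))\le C\e\ \text{ for all large }t,\qquad \om:=q/\sqrt{m^2+q^2}.
\]
\end{enumerate}
The same holds in negative time, so that $\HH^\e$ is decomposed into nine sets. Each of them meets every neighborhood in $\HH$ of every standing wave \eqref{sw}. The four sets which do not involve {\rm(T)} are open.

If $E^2-|P|^2-q^2<m^2$, then {\rm(T)} does not occur. If $E^2-|P|^2-q^2=m^2$, then $d_\om(\vec{\tilde u}(t))\to0$ in case {\rm(T)}.
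\end{thm}

Real-valued data have $q=0$, so Theorem~\ref{thm:main} contains the nine-set theorems of \cite{NS1} and \cite{NS2}. The shape of $\HH^\e$ is optimal up to the value of the constant $\e$. Indeed, let $Q_1$ be a sign-changing radial solution of the static equation \cite{Str}. The standing waves built from $Q_1$ take every value of the charge and satisfy $E^2-q^2=J(Q_1)^2$. They neither scatter, nor blow up, nor come close to \eqref{sw}. Hence $\e^2$ cannot be replaced by an unbounded function of $q$ if trapped solutions are to remain near the ground states.

The classification rests on the following dynamical statement, in which
\[
 K_2(u):=\|\na u\|_2^2-\tfrac34\|u\|_4^4.
\]

\begin{thm}\label{thm:pass}
There are $\e_*,\eta_*,C>0$, independent of $\om\in(-1,1)$, with the following property. Let $u$ be a solution with $E-\om q\le\mu(m+\e^2)$, where $0<\e\le\e_*$, and put $d(t):=d_\om(\vec u(t))$.
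\begin{enumerate}
\item If $d(t_1),d(t_2)\le\eta_*$, then $d(t)\le C(\e+d(t_1)+d(t_2))$ for $t_1\le t\le t_2$.
\item Suppose that $P=0$ and that $d(t)>C\e$ for all $t\ge t_0$ in the maximal interval. Then for these $t$ either $K_2(u(t))\ge0$ throughout and $u$ scatters, or $K_2(u(t))<0$ throughout and $u$ blows up.
\end{enumerate}
\end{thm}

The proof of scattering also gives a criterion with no restriction on the energy. It applies in particular to real-valued solutions.

\begin{thm}\label{thm:crit}
A solution of \eqref{NLKG} on $[0,\I)$ scatters if
\[
 \limsup_{t\to\I}\ \max_{\theta\in S^2}\ \|\theta\cdot\na u(t)\|_2\|u(t)\|_2<m.
\]
\end{thm}

The constant is sharp, since the left-hand side equals $m$ for \eqref{sw} and for every Lorentz transform of $Q$.

Two natural questions are not answered here. First, we do not find the largest admissible $\e$. In particular, for real-valued data Theorem~\ref{thm:main} does not enlarge the energy range of \cite{NS2}, and the soliton resolution conjecture is untouched. Second, for real-valued solutions it is shown in \cite{NS1,NS2}, using the spectral gap of the linearized operator, that trapped solutions scatter to a soliton. We do not prove this for complex-valued solutions.

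The overall scheme, with its ejection lemma, one-pass theorem and virial identity, is that of \cite{NS1}. The new difficulty is uniformity in the charge. In the scale of the standing wave the speed of light is $1/\mu$, which tends to infinity with $|q|$. The light cone cut-offs of \cite{NS1,NS2} then lose all uniformity, and the radial Sobolev inequality used in \cite{NS3} is unavailable. On the scattering side we control the mass, rather than the energy, outside a ball whose radius is proportional to the duration of the orbit, in the spirit of Du, Wu and Zhang \cite{DWZ}. On the blow-up side there is no uniform bound on the solution, and we use no spatial cut-off at all. Instead we compute the total stress across each plane in two ways: from momentum conservation, and by solving the equation as an ODE in the normal variable. Planar mass and momentum densities also appear in the recent work of Yang \cite{Yang} on blow-up for the cubic Schr\"odinger equation, where they are combined with a solution-dependent virial multiplier.

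Section~\ref{s:gs} rescales the equation and gives the variational estimates. Section~\ref{s:pass} proves the one-pass theorem. Sections~\ref{s:bup} and~\ref{s:scat} treat blow-up and scattering, and Section~\ref{s:class} completes the classification. A table of notation is in the appendix.

\section{The ground state}\label{s:gs}

We use freely the standard Cauchy theory in $\HH$, including finite speed of propagation, small data scattering, and the openness of the set of scattering data; see \cite{IMN,NSbook}. The proofs do not depend on the dimension of the target. We also use the Strichartz estimates
\begin{equation}\label{Stz}
 \|e^{it\LR\na}f\|_{L^a_tL^r_x}\lec\|f\|_{H^s},\qquad \tfrac2a+\tfrac3r=\tfrac32,\quad a>2,\quad s=\tfrac52\big(\tfrac12-\tfrac1r\big),
\end{equation}
with their dual and retarded versions. Throughout, $\chi$ is a smooth radial function with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$, and $\chi=0$ for $|x|\ge2$.

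Fix $\om\in(-1,1)$ and set
\[
 u(t,x)=\mu e^{i\om t}v(\mu^2t,\mu x),\qquad w:=\mu\dot v,\qquad \pi:=\mu w+i\om v,\qquad \vec v:=(v,w).
\]
For $\om=0$ we have $v=u$. Equation \eqref{NLKG} becomes
\begin{equation}\label{eqv}
 \mu^2\ddot v+2i\om\dot v+J'(v)=0,\qquad J'(v)=-\De v+v-|v|^2v,
\end{equation}
with the conserved quantities
\[
 \EE(\vec v):=\tfrac12\|w\|_2^2+J(v)=(E-\om q)/\mu,\qquad P=\LR{\pi|\na v}.
\]
Moreover $K_2(u)=\mu K_2(v)$, and $d_\om(\vec u)$ is the distance $d=d(\vec v)$ in $\HH$ from $\vec v$ to $\QQ\times\{0\}$, where
\[
 \QQ:=\{Q(\cdot-y)e\mid y\in\R^3,\ |e|=1\}.
\]
\emph{Unless stated otherwise, constants are independent of $\om$.}

The rescaled energy and momentum densities are
\[
 \rho:=\tfrac12(|\pi|^2+|v|^2)+\mu^2\big(\tfrac12|\na v|^2-\tfrac14|v|^4\big),\qquad p:=\Re(\pi\cdot\na\bar v).
\]
They satisfy $\p_t\rho=\dv p$, so the ``mass'' $\MM:=\int\rho\,dx$ is conserved. For a vector field $\psi(x)$ which is bounded together with its derivatives, put
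\begin{equation}\label{defV}
 V_\psi:=\LR{\pi|\psi\cdot\na v+\tfrac12(\dv\psi)v}=\int\big[\psi\cdot p+\tfrac\mu2(\dv\psi)\Re(w\cdot\bar v)\big]dx.
\end{equation}
Since $\dot\pi=-i\om\dot v-J'(v)$ and $\psi\cdot\na+\frac12\dv\psi$ is skew-symmetric, we have the virial identity
\begin{equation}\label{vir}
 -\dot V_\psi=\int\Big[\sum_{j,k}\p_k\psi_j\Re(\p_jv\cdot\p_k\bar v)-\tfrac14(\dv\psi)|v|^4-\tfrac14(\De\dv\psi)|v|^2\Big]dx.
\end{equation}
The density $p$ vanishes identically at the points of $\QQ\times\{0\}$. Hence
\begin{equation}\label{psmall}
 \|p\|_1+\|w\cdot\bar v\|_1\lec d\qquad\text{if }d\lec1.
\end{equation}

Let $\si(v):=\|\na v\|_2\|v\|_2/(\sqrt3\,m)$, so that $\si(Q)=1$. The sharp Gagliardo--Nirenberg inequality \cite{W1}, applied to $|v|$, reads $\|v\|_4^4\le\frac43\si(v)\|\na v\|_2^2$. It implies
\begin{equation}\label{GN}
 K_2(v)\ge(1-\si(v))\|\na v\|_2^2,\qquad \|v\|_4^4\le\|v\|_{H^1}^4/(4m).
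\end{equation}
We also have
\begin{equation}\label{Edec}
 \EE=\tfrac12\|w\|_2^2+\tfrac16\|\na v\|_2^2+\tfrac12\|v\|_2^2+\tfrac13K_2(v)\ge\tfrac12\|w\|_2^2+m\si(v)+\tfrac13K_2(v).
\end{equation}
In particular $\|\vec v\|_\HH^2\le6\EE$ whenever $K_2(v)\ge0$.

Let $\La:=x\cdot\na+\frac32$, $L_+:=-\De+1-3Q^2$ and $L_-:=-\De+1-Q^2$. Recall from \cite{W2,Kwong} that $L_-\ge0$ with kernel $\R Q$, and that $L_+$ has exactly one negative eigenvalue, which is simple, and kernel spanned by the $\p_jQ$. Since $K_2(v)=\LR{J'(v)|\La v}$,
\begin{equation}\label{LaQ}
 K_2'(Q)=L_+\La Q,\qquad \LR{L_+\La Q|\La Q}=-3m,\qquad \LR{Q|\La Q}=0.
\end{equation}
Put $\tilde d:=\min(d,1)$ and $N(v):=1+\|v\|_{H^1}^2+\|v\|_4^4$.

\begin{lem}\label{lem:var}
There are $\e_0,\eta_0\in(0,1)$ with $\e_0^2\le m/8$, and $C_0\ge1$, such that the following holds. If $0<\e\le\e_0$, $\EE(\vec v)\le m+\e^2$ and $d\ge C_0\e$, then exactly one of
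\[
 (+)\quad 1-\si(v)\gec\tilde d,\qquad\qquad(-)\quad -K_2(v)\gec\tilde d\,N(v)
\]
is true. If in addition $d\le\eta_0$, then $|K_2(v)|\simeq d$.
\end{lem}

\begin{proof}
The alternatives exclude each other by \eqref{GN}. Suppose first that $d$ is small. Write $v=\fy+z$, where $\fy=Q(\cdot-y)e$ is a point of $\QQ$ nearest to $v$ in $H^1$. The Hessian $L=J''(\fy)$ acts as a translate of $L_+$ in the real direction $e$, and of $L_-$ in the other real directions. Thus $L$ has Morse index one, and its kernel is the tangent space of $\QQ$, to which $z$ is $H^1$-orthogonal.

By \eqref{LaQ}, $\ker K_2'(\fy)$ is the $L$-orthogonal complement of a negative direction. On this hyperplane $L$ is therefore nonnegative, and its null vectors lie in $\ker L$. Since the form $L$ is a compact perturbation of the $H^1$ inner product, we get
\[
 \LR{Lz|z}+C\LR{K_2'(\fy)|z}^2\gec\|z\|_{H^1}^2.
\]
Expanding $\EE$ and $K_2$ around $\fy$ gives $\e^2\ge cd^2-CK_2(v)^2-Cd^3$. So $|K_2(v)|\simeq d$ for $C_0\e\le d\le\eta_0$, if $C_0$ is large and $\eta_0$ is small. A negative $K_2$ gives $(-)$. A positive $K_2$ gives $(+)$ by \eqref{Edec}.

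For $d\ge\eta_0$ we claim that $K_2\le-c$ or $\si\le1-c$, provided $\e_0$ and $c$ are small. Otherwise there is a sequence with $d\ge\eta_0$, $\EE\le m+o(1)$, $K_2\ge-o(1)$ and $\si\ge1-o(1)$. By \eqref{Edec} it satisfies $w\to0$, $K_2\to0$, $\|v\|_2^2\to m$ and $\|\na v\|_2^2\to3m$. It is thus an optimizing sequence for the second inequality in \eqref{GN}. By \cite{Lions}, a subsequence converges in $H^1$ modulo translations to an optimizer $v$. Then $|v|$ is a translate of $Q$ and $|\na|v||=|\na v|$, so $v\in\QQ$. This contradicts $d\ge\eta_0$. Finally, $K_2\le-c$ implies $(-)$, by \eqref{Edec} and $\|v\|_4^4=\frac43(\|\na v\|_2^2-K_2)$.
\end{proof}

Both alternatives are closed conditions. So the \emph{sign} $(\pm)$ of a solution is constant on any interval where $d\ge C_0\e$.

The density $\rho$ is not pointwise positive, but the following substitute holds.

\begin{lem}\label{lem:mass}
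Let $K_2(v)\ge0$ and $\EE\le9m/8$. If $0\le\beta(x)\le1$ and $|\na\beta|\le\delta\lec1$, then
\[
 \int\beta^2\rho\,dx\ge\tfrac18\|\beta v\|_2^2-C\delta.
\]
\end{lem}

\begin{proof}
We have $\|v\|_4^4\le\frac43\|\na v\|_2^2\le8\EE\le9m$. By \eqref{GN},
\[
 \tfrac12\int\beta^2|v|^4\le\tfrac12\|v\|_4^2\|\beta v\|_4^2\le\tfrac34\|\beta v\|_{H^1}^2.
\]
Since $\int\beta^2|\na v|^2=\|\na(\beta v)\|_2^2+O(\delta)$, we obtain $2\int\beta^2\rho\ge(1-\frac34\mu^2)\|\beta v\|_2^2-C\delta$.
\end{proof}

\section{One-pass theorem}\label{s:pass}

We want to exclude orbits that leave a small neighborhood of $\QQ$ and later return to it. Three estimates are needed. The first describes the motion near $\QQ$. The second prevents the virial from degenerating on the side $(+)$. The third replaces the localization of the virial on the side $(-)$.

\subsection{Ejection process}

When $\mu$ is small, $\dot v=w/\mu$ is large and $v$ oscillates rapidly. We therefore modulate a slowly varying quantity instead of $v$.

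\begin{lem}\label{lem:ej}
After decreasing $\eta_0$, the following holds. Let $v$ be a solution with $\EE\le m+\e^2$, $0<\e\le\e_0$, and let $C_0\e\le d(t)\le\eta_0$ on $I=[a,b]$. Then for $s,t\in I$,
\begin{equation}\label{ej}
 \int_Id\,dt\lec d(a)+d(b),\qquad d(t)\lec d(s)+\Big|\int_s^td\,dt'\Big|.
\end{equation}
Consequently,
\begin{equation}\label{ej2}
 \max_Id\lec d(a)+d(b),\qquad |I|\lec1+|\log\min_Id|.
\end{equation}
Moreover, for each $s\in I$ there is $\fy\in\QQ$ such that $\|\vec v(t)-(\fy,0)\|_\HH\lec d(s)$ for all $t\in I$ with $|t-s|\le1$.
\end{lem}

\begin{proof}
Let $h:=\mu w+2i\om v$, so that $\dot h=-J'(v)$. With a small absolute constant $\mu_0\le\frac12$, put
\[
 z:=v\quad\text{if }\mu\ge\mu_0,\qquad z:=h/(2i\om)\quad\text{if }\mu<\mu_0.
\]
In both cases $\|z-v\|_2\le\mu_0d$ and $\|\dot z\|_{H^{-1}}\lec d/\mu_0$.

The set $\QQ$ is a closed, smoothly embedded submanifold of $H^{-1}$, and a group of isometries acts transitively on it. So the nearest point projection onto $\QQ$ in $H^{-1}$ is smooth, with uniform bounds, in a uniform neighborhood. Let $\fy(t)=Q(\cdot-y(t))e(t)$ be the projection of $z(t)$. All Sobolev distances are locally equivalent on $\QQ$. Hence
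\[
 \|v-\fy\|_{H^1}\lec d,\qquad |\dot y|+|\dot e|\lec d/\mu_0.
\]
Write $\La\fy:=(\La Q)(\cdot-y)e$ and define
\[
 \lambda:=\LR{K_2'(\fy)|z-\fy},\qquad \ell:=\LR{h|\La\fy}.
\]
Then $\lambda=K_2(v)+O(\mu_0d+d^2)$. We fix $\mu_0$ so small that Lemma~\ref{lem:var} gives $|\lambda|\simeq d$ for small $\eta_0$. Since $K_2'(\fy)$ is a Schwartz function, $|\dot\lambda|\lec d$. This proves the second estimate in \eqref{ej}.

Next, $h=2i\om\fy+O_{L^2}(d)$. Since $Q$ is real and $\LR{Q|\La Q}=0$, we have $\LR{i\fy|\La\fy}=\LR{i\fy|\p_t\La\fy}=0$. Therefore $|\ell|\lec d$, and by \eqref{LaQ},
\[
 \dot\ell=-\LR{J'(v)|\La\fy}+O(d^2)=-K_2(v)+O(d^2).
\]
So $\dot\ell$ has a fixed sign and $|\dot\ell|\simeq d$, which gives the first estimate in \eqref{ej}.

The first bound in \eqref{ej2} follows at once. For the second, let $f(r):=\int_{a+r}^{b-r}d\,dt$. Then \eqref{ej} gives $f\le-Cf'$, so $f(r)\lec e^{-r/C}$. If $|I|\ge2$, compare this with $f(|I|/2-1)\ge2\min_Id$. The last assertion follows from \eqref{ej}, Gronwall's inequality, and the bound on $\dot y$ and $\dot e$.
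\end{proof}

\subsection{Vanishing of the critical norm}

The next lemma is a version of the low frequency lemma of \cite{NS1} which is uniform in $\om$.

\begin{lem}\label{lem:low}
For any $M,\delta>0$ there is $\nu>0$, independent of $\om$, with the following property. Suppose that a solution $v$ satisfies, on an interval $I$ of length one,
\[
 \sup_I\|\vec v\|_\HH\le M,\qquad \int_I\|v\|_{\dot H^{1/2}}^4\,dt\le\nu.
\]
Then $\|v\|_{L^5_{t,x}}\le\delta$ on its whole interval of existence.
\end{lem}

\begin{proof}
Constants may depend on $M$. Fix $t\in I$. Consider
\[
 X:=\||\na|^{1/2}u\|_{L^{10/3}_{t,x}},\qquad Y:=\|u\|_{L^5_{t,x}}
\]
on any compact time interval containing $t/\mu^2$. The norm $Y$ is unchanged by the passage from $u$ to $v$. Apply \eqref{Stz} with $(a,r)=(\frac{10}3,\frac{10}3)$ and $(5,\frac{30}{11})$, the embedding $\dot W^{1/2,30/11}\subset L^5$, and the Leibniz estimate $\||\na|^{1/2}(|u|^2u)\|_{L^{10/7}_{t,x}}\lec Y^2X$. This gives
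\begin{equation}\label{XY}
 X\lec n_{1/2}(t)+Y^2X,\qquad Y\lec n_{1/3}(t)+Y^2X,
\end{equation}
where the norms of the data, written in terms of $v$, are
\[
 n_s:=\||\na|^{1/2}\LR{\mu\na}^sv\|_2+\||\na|^{1/2}\LR{\mu\na}^{s-1}\pi\|_2.
\]
Clearly $n_{1/2}\lec1$. By a continuity argument in \eqref{XY}, it suffices to make $n_{1/3}(t)$ small for one $t\in I$.

For $L\ge1$ let $P_L$ be the Fourier projection to $L^{-1}\le|\xi|\le L$. Since $\mu|\xi|^{1/2}\LR{\mu\xi}^{-2/3}\le\min(|\xi|^{1/2},|\xi|^{-1/6})$,
\[
 n_{1/3}\lec L^{-1/6}+L\|v\|_{\dot H^{1/2}}+L\|P_L\mu w\|_2.
\]
By \eqref{eqv}, $\mu^4\ddot v$ is bounded in $H^{-1}$. So for $0<h\le\frac12$ and $t$ in the first half of $I$,
\[
 v(t+h\mu^2)-v(t)=h\mu w(t)+O_{H^{-1}}(h^2).
\]
Apply $P_L$ and average over these $t$. We find a time at which
\[
 n_{1/3}\lec L^{-1/6}+L^2h+L^2h^{-1}\nu^{1/4}.
\]
Now choose $L$, $h$ and $\nu$, in this order.
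\end{proof}

\subsection{The stress across planes}

The following estimate is the main new tool. It assumes no bound on the solution in the interior of the time interval.

\begin{lem}\label{lem:stress}
Let $v$ be a solution on $[a,b]$ with $b-a\ge2$, and let $0<\eta<1$. Suppose that for some $\fy_a,\fy_b\in\QQ$,
\[
 \|\vec v-(\fy_a,0)\|_\HH\lec\eta\ \text{ on }[a,a+1],\qquad \|\vec v-(\fy_b,0)\|_\HH\lec\eta\ \text{ on }[b-1,b].
\]
Let $\zeta\in C_c^\I(a,b)$ satisfy $0\le\zeta\le1$, $\zeta=1$ on $[a+1,b-1]$, and $|\dot\zeta|+|\ddot\zeta|\lec1$. Then
\[
 \int\zeta^2K_2(v)\,dt\ge-C\eta^{1/4}G,\qquad G:=\int_a^bN(v)\,dt.
\]
\end{lem}

\begin{proof}
Write $x=(s,x')\in\R\times\R^2$ and $g:=\zeta v\in H^1(\R^4)$. The stress across the plane $x_1=s$ is the distribution
\[
 \Theta(s):=\iint\big[|\p_sg|^2-\tfrac14\zeta^2|v|^4\big]dx'dt-\tfrac14\p_s^2\iint|g|^2dx'dt.
\]
We derive two lower bounds for it.

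\emph{Step 1: momentum conservation.} For $\beta\in C_c^\I(\R)$, use \eqref{vir} with $\psi=(\int_{-\I}^s\beta,0,0)$. This gives $\int\beta\Theta\,ds=\int2\zeta\dot\zeta V_\psi\,dt$. By \eqref{defV},
\[
 \Theta(s)=\int2\zeta\dot\zeta\Big[\int_{x_1>s}p_1\,dx+\frac\mu2\int_{x_1=s}\Re(w\cdot\bar v)\,dx'\Big]dt.
\]
Only the two end intervals contribute. So \eqref{psmall} yields
\begin{equation}\label{Th1}
 \Theta\ge-C\eta-r_0,\qquad r_0\ge0,\qquad \|r_0\|_{L^1(\R)}\lec\eta.
\end{equation}

\emph{Step 2: the equation in the normal variable.} The function $g$ satisfies
\[
 \mu^2\ddot g+2i\om\dot g-\De g+g=F:=\zeta|v|^2v+2\dot\zeta\pi+\mu^2\ddot\zeta v\in L^2(\R^4).
\]
Take the unitary Fourier transform in $(t,x')$, with dual variables $(\tau,\xi)$. Then
\begin{equation}\label{ode}
 -\p_s^2\hat g+A\hat g=\hat F,\qquad A(\tau,\xi):=1+|\xi|^2-2\om\tau-\mu^2\tau^2.
\end{equation}
Thus $\frac12\p_s^2|\hat g|^2=|\p_s\hat g|^2+A|\hat g|^2-\Re(\hat F\cdot\bar{\hat g})$, and each term on the right is integrable in $(\tau,\xi,s)$. An integration by parts in $t$ gives
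\[
 \Re\iint F\cdot\bar g\,dx'dt=\iint\big[\zeta^2|v|^4-\mu^2\dot\zeta^2|v|^2\big]dx'dt.
\]
Hence $\Theta\in L^1(\R)$ and
\begin{equation}\label{Th2}
 \Theta=\frac12\iint\big[|\p_s\hat g|^2-A|\hat g|^2\big]d\tau d\xi+\iint\Big[\frac{\zeta^2}4|v|^4-\frac{\mu^2\dot\zeta^2}2|v|^2\Big]dx'dt.
\end{equation}

We estimate the two negative terms. Let $\theta\in(0,1)$ and
\[
 D:=\{(\tau,\xi)\mid A\ge\theta(1+|\xi|^2)\}.
\]
Off $D$ we have $A|\hat g|^2\le\theta(1+|\xi|^2)|\hat g|^2$, and the integral of the right side in all variables is at most $\theta G$. On $D$, \eqref{ode} gives $\hat g=(2\sqrt A)^{-1}e^{-\sqrt A|s|}*\hat F$. Therefore
\[
 \sqrt A\,|\hat g|\le A^{-1/2}\mathsf M\hat F,
\]
where $\mathsf M$ is the Hardy--Littlewood maximal operator in $s$.

Split $F=F_1+F_2$, where $F_1$ is obtained from $F$ by replacing $\vec v$ with $(\fy_a,0)$ or $(\fy_b,0)$ in the last two terms. Then
\[
 \|F_1\|_{L^{4/3}(\R^4)}^{4/3}\lec G,\qquad \|F_2\|_{L^2(\R^4)}\lec\eta.
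\]
Put $h_j(s):=\|\mathsf M(1_DA^{-1/2}\hat F_j)(s)\|_{L^2_{\tau,\xi}}$. Since $A\ge\theta$ on $D$, we have $\|h_2\|_2^2\lec\eta^2/\theta$.

To estimate $h_1$, write $A=Z^2-(\mu\tau+\om/\mu)^2$, where $Z^2=\mu^{-2}+|\xi|^2$. For fixed $\xi$, the set $\{\tau\mid0<A\le r^2\}$ has measure at most $2r^2/(\mu Z)\le2r^2$. On $D\cap\{A\le r^2\}$ we also have $|\xi|^2\le r^2/\theta$. So this set has measure $\lec r^4/\theta$, which means that
\[
 \|1_DA^{-1/2}\|_{L^{4,\I}(\R^3)}\lec\theta^{-1/4}
\]
uniformly in $\om$. We now use two classical inequalities. The Hausdorff--Young--Paley inequality \cite{Hor} states that $\|W\hat f\|_2\lec\|W\|_{L^{4,\I}}\|f\|_{4/3}$. The Fefferman--Stein inequality \cite{FS} states that $\mathsf M$ is bounded on $L^{4/3}_s(L^2_{\tau,\xi})$. Together they give
\[
 \|h_1\|_{4/3}^{4/3}\lec\theta^{-1/3}G.
\]

Finally, $\iint\dot\zeta^2|v|^2dx'dt\lec h_3^2+r_3$. Here $h_3(s)^2:=\int(|\fy_a|^2+|\fy_b|^2)dx'$, so that $\|h_3\|_{4/3}\lec1$, and $r_3\ge0$ satisfies $\|r_3\|_1\lec\eta^2$. Inserting these bounds in \eqref{Th2}, and recalling that $G\ge2$, we obtain $h,r\ge0$ with
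\begin{equation}\label{Th3}
 \Theta\ge-h^2-r,\qquad \|h\|_{4/3}^{4/3}\lec\theta^{-1/3}G,\qquad \|r\|_1\lec\theta G+\eta^2/\theta.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{Th1} and \eqref{Th3},
\[
 \Theta\ge-\min(C\eta,h^2)-r_0-r\ge-C\eta^{1/3}h^{4/3}-r_0-r.
\]
With $\theta=\eta^{1/4}$ this gives $\int\Theta\,ds\ge-C\eta^{1/4}G$. On the other hand, testing the definition of $\Theta$ with cut-offs that increase to $1$ shows that
\[
 \int\Theta\,ds=\int\zeta^2\big[\|\p_1v\|_2^2-\tfrac14\|v\|_4^4\big]dt.
\]
Now sum over the three coordinate directions.
\end{proof}

\subsection{Exclusion of returning orbits}

\begin{thm}[One-pass theorem]\label{thm:op}
There are $\eta_*\in(0,\eta_0)$ and $\e_*\in(0,\e_0]$, independent of $\om$ and with $C_0\e_*\le\eta_*$, such that the following holds. If $v$ is a solution on $[t_1,t_2]$ with $\EE\le m+\e^2$, $0<\e\le\e_*$, and $d(t_1),d(t_2)\le\eta_*$, then
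\[
 d(t)<\eta_0\quad\text{and}\quad d(t)\lec\e+d(t_1)+d(t_2)\qquad(t_1\le t\le t_2).
\]
\end{thm}

\begin{proof}
The second bound follows from the first, by applying \eqref{ej2} on each component of $\{d>C_0\e\}$. Write $\eta$ for $\eta_*$, which will be chosen small, and assume $C_0\e\le\eta$. The constants below are independent of $\eta$.

If the first bound fails, then there is an interval $[a,b]$ with
\[
 d(a)=d(b)=\eta,\qquad \min_{[a,b]}d=\eta,\qquad \max_{[a,b]}d\ge\eta_0.
\]
The sign $(\pm)$ is constant on it. By Lemma~\ref{lem:ej}, if $\eta$ is small, then $T:=b-a\ge2$ and the hypothesis of Lemma~\ref{lem:stress} holds.

\emph{Step 1: a lower bound for the gain.} Let $f\ge0$ be a function on $[a,b]$ such that $f\gec1$ wherever $d\le\eta_0$, and $\int_If\gec1$ on every unit subinterval $I$. We claim that
\begin{equation}\label{gain}
 \int_a^b\tilde d\,f\,dt\gec T/|\log\eta|.
\end{equation}
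By \eqref{ej} there is a constant $\eta_1\in(0,\eta_0)$ such that $\int d\,dt\gec1$ over any subinterval on which $d\le\eta_0$ and $d$ takes both values $\eta_1$ and $\eta_0$. Call a component of $\{t\in[a,b]\mid d<\eta_0\}$ \emph{deep} if it meets $\{d\le\eta_1\}$. Each deep component contributes $\gec1$ to \eqref{gain}, and has length $\lec|\log\eta|$ by \eqref{ej2}.

Choose $\lfloor T\rfloor$ non-overlapping unit intervals in $[a,b]$. If there are $k$ deep components, they meet $\lec k|\log\eta|$ of these intervals. On each of the remaining ones $d>\eta_1$, so each contributes $\gec1$. This proves \eqref{gain}.

\emph{Step 2: the sign $(-)$.} Take $f=N(v)$. Since $N(v)\lec1$ where $d\le\eta_0$, \eqref{gain} gives
\[
 G\lec T+\int_a^b\tilde d\,N(v)\,dt\lec|\log\eta|\int_a^b\tilde d\,N(v)\,dt.
\]
The two end intervals contribute only $O(\eta)$ to the last integral. Hence Lemma~\ref{lem:var} yields
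\[
 \int\zeta^2K_2(v)\,dt\le-cG/|\log\eta|+C\eta.
\]
For small $\eta$ this contradicts Lemma~\ref{lem:stress}.

\emph{Step 3: the sign $(+)$.} Now $\|\vec v\|_\HH\lec1$ on $[a,b]$. Translate so that $\fy_a$ is centered at the origin, and let $R:=\eta^{-1/2}T$. For $\beta:=1-\chi(4x/R)$ we have
\[
 \int\beta^2\rho(a)\,dx\lec\eta^2+R^{-1},\qquad \Big|\p_t\int\beta^2\rho\,dx\Big|\lec R^{-1}.
\]
Lemma~\ref{lem:mass} and the Gagliardo--Nirenberg inequality then give, on $[a,b]$,
\begin{equation}\label{ext}
 \int_{|x|>R/2}|v|^2dx\lec\eta^{1/2},\qquad \int_{|x|>R/2}|v|^4dx\lec\eta^{1/4}.
\end{equation}
Let $\psi:=R\,\kappa(|x|/R)\,x/|x|$, where $\kappa$ is smooth and nondecreasing, $\kappa(r)=r$ for $r\le1$, and $\kappa$ is constant for $r\ge2$. The matrix $\na\psi$ is symmetric and nonnegative. Put $v_R:=\chi(2x/R)v$. By \eqref{vir} and \eqref{ext},
\[
 -\dot V_\psi\ge K_2(v_R)-C\eta^{1/4}.
\]
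Moreover $\si(v_R)\le\si(v)+C/R$, and \eqref{ext} gives $\|v\|_{\dot H^{1/2}}^4\lec\|\na v_R\|_2^2+\eta^{1/2}$. Therefore \eqref{GN} and $(+)$ imply
\[
 -\dot V_\psi\ge c\,\tilde d\,\|v\|_{\dot H^{1/2}}^4-C\eta^{1/4}.
\]
Since $\|v\|_{L^5([a,a+1]\times\R^3)}\gec1$, Lemma~\ref{lem:low} shows that $f=\|v\|_{\dot H^{1/2}}^4$ is admissible in \eqref{gain}. By \eqref{defV} and \eqref{psmall}, $|V_\psi(a)|+|V_\psi(b)|\lec\eta R=\eta^{1/2}T$. Integrating over $[a,b]$, we obtain
\[
 T/|\log\eta|\lec\eta^{1/4}T,
\]
which is false for small $\eta$.
\end{proof}

\section{Blowup after ejection}\label{s:bup}

In this section we work with $u$ itself, that is, with $\om=0$, and constants may depend on the solution. The first lemma goes back to Levine \cite{Lev} and Cazenave \cite{Caz}.

\begin{lem}\label{lem:caz}
A solution on $[0,\I)$ satisfies $\|u(t)\|_2^2\le\max(\|u(0)\|_2^2,4E)$. The set of data whose solutions blow up in positive time is open in $\HH$.
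\end{lem}

\begin{proof}
The function $y:=\|u\|_2^2$ satisfies
\begin{equation}\label{ytt}
 \ddot y=6\|\dot u\|_2^2+2\|u\|_{H^1}^2-8E.
\end{equation}
If the bound fails, then $y>4E$ and $\dot y>0$ at some time. From then on $y$ increases and $y\ddot y\ge\frac32\dot y^2$. So $y^{-1/2}$ is positive, concave and strictly decreasing on a half-line, which is impossible.

Next let $u_k$ be solutions on $[0,\I)$ whose data converge in $\HH$, and fix $T>0$. Integrate \eqref{ytt} against $T+1-t$ over $[0,T+1]$. By the first part, $\int_0^T\|\vec u_k\|_\HH^2dt$ is bounded in $k$. Since $\p_t\|\vec u_k\|_\HH\lec\|\vec u_k\|_\HH^3$, Gronwall's inequality bounds $\vec u_k$ uniformly on $[0,T]$. So the solution with the limiting data exists on $[0,T]$.
\end{proof}

\begin{prop}\label{prop:bup}
There is no solution on $[0,\I)$ with $\sup_{t\ge0}K_2(u(t))<0$.
\end{prop}

\begin{proof}
Suppose that $K_2(u(t))\le-\kappa<0$ for all $t\ge0$. By the small data theory and finite speed of propagation, the integral of $|\dot u|^2+|\na u|^2+|u|^2+|u|^4$ over $\{|x|>R_0+t\}$ is as small as we please for all $t\ge0$, if $R_0$ is large.

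For $R\ge2R_0$ let $\phi:=\frac12|x|^2\chi(x/R)$, and put
\[
 Z:=\int\phi\rho\,dx-\frac14\int\De\phi\,|u|^2dx,\qquad Y:=\int\phi|u|^2dx.
\]
Then $\dot Z=-V_{\na\phi}$. So \eqref{vir} gives $\ddot Z\le-\kappa/2$ for $0\le t\le R/2$. By dominated convergence, $Z(0)=o(R^2)$ and $\dot Z(0)=o(R)$ as $R\to\I$.

The equation implies $\rho=|\dot u|^2+\frac14|u|^4-\frac14(\p_t^2-\De)|u|^2$. Hence
\[
 \ddot Y\ge-4Z\ge\kappa t^2-o(R^2)\qquad(0\le t\le R/2).
\]
Since $\dot Y(0)=O(R^2)$, we get $Y(R/2)\gec R^4$ for large $R$. But $Y\lec R^2$ by Lemma~\ref{lem:caz}.
\end{proof}

\section{Scattering after ejection}\label{s:scat}

We use the compactness and rigidity strategy of \cite{KM}. The compact solution is found among the weak limits of one given solution, in the spirit of Tao \cite{Tao}, so no profile decomposition is needed. The motion of its center is controlled as in \cite{DHR}. Call $U$ a \emph{limit} of $v$ if, for some $t_k\to\I$ and $x_k\in\R^3$,
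\[
 \vec v(t_k+t,x_k+\cdot)\rightharpoonup\vec U(t)\quad\text{weakly in }\HH\text{ for every }t\in\R.
\]

We need one static fact. Suppose that $\vec f_k\rightharpoonup\vec f$ in $\HH$ and $\si(f_k)\le1$. The quadratic norms split asymptotically, so $\si(f)\le1$ and $\si(f_k-f)\le1+o(1)$. The Brezis--Lieb lemma, \eqref{GN} and \eqref{Edec} then give
\begin{equation}\label{BL}
 \EE(\vec f_k)\ge\EE(\vec f)+\tfrac16\|\vec f_k-\vec f\|_\HH^2+o(1).
\end{equation}

\begin{prop}\label{prop:cpt}
Let $v$ be a solution on $[0,\I)$ which satisfies $\si(v(t))\le1$ and does not scatter. Then $v$ has a limit $U$ which is a global solution with the following properties.
\begin{enumerate}
\item $U\notin L^5_{t,x}$, and $\displaystyle\liminf_{T\to\I}\frac1T\int_{-T}^0\|U\|_4^4\,dt>0$.
\item For every orthogonal projection $\Pi$ of $\R^3$,
\begin{equation}\label{avg}
 \lim_{T\to\I}\frac{\MM(U)}T\int_{-T}^0\Big[\|\Pi\na U\|_2^2-\frac{\operatorname{tr}\Pi}4\|U\|_4^4\Big]dt=|\Pi P(U)|^2.
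\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
In this proof constants may depend on $\om$ and $v$. By \eqref{Edec}, $\vec v$ is bounded in $\HH$. The Arzel\`a--Ascoli and Rellich theorems show that every sequence $(t_k,x_k)$ with $t_k\to\I$ has a subsequence that defines a limit. This limit solves \eqref{eqv} and is bounded in $\HH$, so it is a strong solution by uniqueness. The set $\Omega$ of all limits is invariant under translations in $t$ and $x$. By a diagonal argument it is sequentially compact for the same convergence. Its elements satisfy $\si\le1$ and the same bound in $\HH$ as $v$. Put
\[
 \gamma_U(t):=\max_y\|U(t)\|_{L^4(|x-y|<1)}.
\]

\emph{Step 1.} There is $c>0$ such that any solution with this bound in $\HH$, and with $\gamma\le c$ on a half-line, scatters in that direction. Indeed, $\|U\|_4^4\lec\gamma_U^2\|U\|_{H^1}^2$. In the original variables, let
\[
 S:=\|u\|_{L^3_tL^6_x}+\|\LR\na^{1/2}u\|_{L^{10/3}_{t,x}}
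\]
on a compact subinterval. Then \eqref{Stz}, Sobolev and H\"older give
\[
 S\lec1+\|u\|_{L^5_{t,x}}^2S\lec1+\|u\|_{L^\I_tL^4_x}^{4/5}S^{11/5}.
\]
For small $c$, a continuity argument bounds $S$ on the whole half-line, and scattering follows.

\emph{Step 2.} No nonzero $U\in\Omega$ scatters as $t\to-\I$. To see this, let $\phi$ solve the linear part of \eqref{eqv} with Schwartz data. Then $\phi$, $\na\phi$ and $\dot\phi$ are $O(\LR t^{-3/2})$ in $L^\I$. The symplectic pairing $[v,\phi]:=\LR{\pi_v|\phi}-\LR{v|\pi_\phi}$ satisfies
\[
 \p_t[v,\phi]=\LR{|v|^2v|\phi}=O(\LR t^{-3/2}).
\]
Apply this to $v_k:=v(t_k+\cdot,x_k+\cdot)$ on $[-t_k,t]$. Approximating $\vec v(0)$ by test functions shows that $[v_k,\phi](-t_k)\to0$. Hence $|[U,\phi](t)|\lec\LR t^{-1/2}$ for $t<0$. If $U$ scatters as $t\to-\I$, its free profile thus pairs to zero with every $\phi$, and so it vanishes. Then $\EE(U)=0$, and $U=0$ by \eqref{Edec}.

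\emph{Step 3.} Let $\Omega_c:=\{U\in\Omega\mid\|U(0)\|_{L^4(|x|<1)}\ge c\}$. This set is sequentially compact, and it is nonempty by Step 1. By \eqref{BL}, $\EE$ attains its minimum on $\Omega_c$, and the set $\mathcal K$ of the initial data of all minimizers is compact in the norm of $\HH$. Fix a minimizer $U$. Whenever $\gamma_U(t)\ge c$, some translate of $\vec U(t)$ belongs to $\mathcal K$.

There is $L$ such that $\{\gamma_U\ge c\}$ meets every interval of length $L$ in $(-\I,0]$. Otherwise there are $s_k\le0$ with $\gamma_U(s_k)=c$ and $\gamma_U<c$ on $(s_k-k,s_k)$. Translating to the time $s_k$ and to a maximizing ball, we obtain a nonzero element of $\Omega$ with $\gamma\le c$ on $(-\I,0]$. This contradicts Steps 1 and 2.

Since $t\mapsto U(t)\in L^4$ is uniformly continuous, (1) follows. By continuity of the flow on $\mathcal K\times[0,L]$, there is $x(t)$ such that $\{\vec U(t,\cdot+x(t))\mid t\le0\}$ lies in a compact subset of $\HH\setminus\{0\}$. For $|t-s|\le1$, the functions $\vec U(t,\cdot+x(s))$ also lie in such a set. Hence $|x(t)-x(s)|\lec1$ for $|t-s|\le1$, and so $|x(t)|\lec1+|t|$.

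\emph{Step 4.} Let $R$ be a fixed large multiple of $T$, so that $|x(t)|\le R/2$ on $[-T,0]$. Put
\[
 X:=\int\chi(x/R)\,x\,\rho\,dx,\qquad \psi:=\chi(x/R)\,\Pi x,
\]
where all densities are those of $U$. By compactness, uniformly on $[-T,0]$ as $T\to\I$,
\[
 \dot X=-P+o(1),\qquad X=\MM x(t)+o(T),\qquad V_\psi=\Pi x(t)\cdot P+o(T).
\]
For the same reason, $-\dot V_\psi$ equals the integrand in \eqref{avg} up to $o(1)$. The first two relations give $\MM(x(0)-x(-T))=-TP+o(T)$. Therefore
\[
 \MM\,[V_\psi(-T)-V_\psi(0)]=T|\Pi P|^2+o(T),
\]
which is \eqref{avg}.
\end{proof}

The momentum of $U$ need not vanish. To deal with this, we use the virial in the directions orthogonal to it. Choose coordinates such that $P(U)$ lies on the $x_1$-axis. Let $\na'=(\p_2,\p_3)$ and $\si_1(f):=\|\p_1f\|_2\|f\|_2/m$. Apply the Gagliardo--Nirenberg inequality to $f(\lambda x_1,x')$ and optimize in $\lambda$. This gives $\|f\|_4^4\le2\si_1(f)\|\na'f\|_2^2$, and hence
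\begin{equation}\label{aniso}
\begin{split}
 \|\na'f\|_2^2-\tfrac12\|f\|_4^4&\ge(1-\si_1(f))\|\na'f\|_2^2,\\
 J(f)&\ge m\si_1(f)+\tfrac12(1-\si_1(f))\|\na'f\|_2^2.
\end{split}
\end{equation}
If $\sup_t\si_1(U(t))<1$, the first left-hand side dominates a positive multiple of $\|U\|_4^4$. So Proposition~\ref{prop:cpt}, with $\Pi$ the projection onto the $x'$-plane, shows that
\begin{equation}\label{rigid}
 \MM(U)>0\quad\text{and}\quad\sup_t\si_1(U(t))<1\quad\text{cannot both hold.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Take $\om=0$. Since $\|\na u\|_2^2\le3\max_\theta\|\theta\cdot\na u\|_2^2$, we have $\si(u(t))<1$ for large $t$. If $u$ does not scatter, Proposition~\ref{prop:cpt} applies after a time translation. The limit satisfies $\MM(U)=\EE(U)>0$, and $\sup_t\si_1(U(t))<1$ by weak lower semicontinuity. This contradicts \eqref{rigid}.
\end{proof}

\begin{prop}\label{prop:scat}
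After decreasing $\e_*$ independently of $\om$, the following holds. Let $v$ be a solution on $[0,\I)$ with $\EE\le m+\e_*^2$, and suppose that $P=0$ or $\EE<m$. If $d(t)\ge\eta_*$ with the sign $(+)$ for all $t\ge0$, then $v$ scatters.
\end{prop}

\begin{proof}
Suppose not, and let $U$ be given by Proposition~\ref{prop:cpt}. Then $1-\si(U(t))\gec\eta_*$, and $\EE(U)\le\EE(v)$ by \eqref{BL}. Lemma~\ref{lem:mass} with $\beta=1$ gives $\MM(U)\ge\frac18\|U(t)\|_2^2$ for all $t$. In particular $\MM(U)>0$.

First suppose that $\EE(U)<m$. Fix $t$, and let $f_\lambda:=\lambda^{3/2}U(t,\lambda x)$ for $0<\lambda\le1$. Since $\si(f_\lambda)\le1$, we have $\lambda\p_\lambda J(f_\lambda)=K_2(f_\lambda)\ge0$. So $J(f_\lambda)<m$. By \eqref{aniso}, $\si_1(f_\lambda)=\lambda\si_1(U(t))$ is never equal to $1$. Hence $\si_1(U(t))<1$, and \eqref{aniso} improves this to $\si_1(U(t))\le\EE(U)/m<1$. This contradicts \eqref{rigid}.

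Now suppose that $\EE(U)\ge m$. Then $P(v)=0$. Let $\vec r_k$ be the difference between $\vec v(t_k,x_k+\cdot)$ and its weak limit $\vec U(0)$. By \eqref{BL}, $\limsup\|\vec r_k\|_\HH^2\le6\e_*^2$. The momentum is a quadratic form on $\HH$, bounded uniformly in $\om$, and it splits asymptotically. Therefore $|P(U)|\lec\e_*^2$.

On the other hand, $U\notin L^5_{t,x}$. So Lemma~\ref{lem:low} gives $\int_I\|U\|_{\dot H^{1/2}}^4dt\gec1$ on every unit interval $I$. By \eqref{GN},
\[
 \eta_*\|U\|_{\dot H^{1/2}}^4\le\eta_*\|U\|_2^2\|\na U\|_2^2\lec\MM(U)K_2(U).
\]
Thus \eqref{avg}, with $\Pi$ the identity, yields $\eta_*\lec\e_*^4$, with a constant independent of $\om$. This is false for small $\e_*$.
\end{proof}

\section{Classification of the global behavior, proof of Theorem~\ref{thm:main}}\label{s:class}

We first combine the previous sections for a fixed $\om$.

\begin{prop}\label{prop:tri}
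Let $v$ be a solution on $[0,\I)$ with $\EE\le m+\e^2$, $0<\e\le\e_*$, and suppose that $P=0$ or $\EE<m$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $d(t)\le C_0\e$ at arbitrarily large times, and $d(t)\lec\e$ for all large $t$.
\item[(b)] $d(t)>\eta_*$ with the sign $(+)$ for all large $t$, and $v$ scatters.
\end{enumerate}
If $\EE<m$, then {\rm(b)} holds. If $\EE=m$ and {\rm(a)} holds, then $d(t)\to0$.
\end{prop}

\begin{proof}
Suppose that $d\le\eta_*$ at arbitrarily large times. Then $d<\eta_0$ for all large $t$, by Theorem~\ref{thm:op}. By \eqref{ej2}, we cannot have $d\ge C_0\e$ on a half-line. A second application of Theorem~\ref{thm:op} gives (a).

Otherwise $d>\eta_*$ for large $t$, with a constant sign. Proposition~\ref{prop:bup} excludes $(-)$, and Proposition~\ref{prop:scat} gives (b).

If $\EE\le m$ and (a) holds, the argument applies with every small $\e$. Thus $d(t)\to0$, which forces $\EE=m$.
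\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pass}]
Part (1) is Theorem~\ref{thm:op}. In (2) take $C\ge C_0$. Then the sign is constant for $t\ge t_0$, and (a) is impossible. If the sign is $(+)$, the solution is bounded, hence global, and it scatters by (b). If the sign is $(-)$, neither (a) nor (b) can hold, so the solution is not global.
\end{proof}

The passage to the rest frame is as in \cite{IMN,NS2}. We recall the argument.

\begin{lem}\label{lem:Lor}
Let $u$ be a solution on $[0,\I)$ and let $\mathcal L$ be a Lorentz boost. Then $u\circ\mathcal L$ defines a solution in $\HH$ on some interval $[T,\I)$. It has the same charge, its energy and momentum are the Lorentz transform of those of $u$, and it scatters if and only if $u$ does.
\end{lem}

\begin{proof}
For large $R$, the small data theory and finite speed of propagation extend $u$ to $\mathcal X:=\{|x|>R+|t|,\ t\in\R\}$. There it agrees with a global solution that belongs to $L^3_tL^6_x\cap L^4_{t,x}$. Let $t'$ be the time in the new frame. For large $T$ we have $\{t'\ge T\}\subset\{t\ge0\}\cup\mathcal X$, and each slab $\{T\le t'\le T'\}$ is bounded outside $\mathcal X$.

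On such a slab, $u$ therefore coincides with a solution of the linear equation with data in $\HH$ and source in $L^1_tL^2_x(\R^{1+3})$. By the linear energy inequality and density, this solution is continuous in $t'$ with values in $\HH$. The transformation laws follow by applying the divergence theorem to the conserved currents between $\{t=0\}$ and $\{t'=T\}$.

Finally, the estimate $\|e^{it\LR\na}f\|_{L^4_{t,x}}\lec\|f\|_{H^{1/2}}$ and persistence of regularity show that a solution scatters if and only if it belongs to $L^4_{t,x}$ for large times. This norm is Lorentz invariant. The two regions $\{t\ge0\}$ and $\{t'\ge T\}$ differ by a bounded set and a subset of $\mathcal X$, so the last assertion follows.
\end{proof}

\subsection*{The trichotomy}
Let $\vec u(0)\in\HH^\e$, and suppose that $u$ exists on $[0,\I)$. If $E\le|P|$, some boost makes the energy smaller than $m$. Then $u$ scatters, by Lemma~\ref{lem:Lor} and Proposition~\ref{prop:tri} with $\om=0$.

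If $E>|P|$, pass to the frame with zero momentum. There the energy is $E_0:=\sqrt{E^2-|P|^2}$. Choose $\om=q/\sqrt{m^2+q^2}$, so that $q=\om m/\mu$ and $m^2+q^2=m^2/\mu^2$. Put $\delta:=E_0^2-q^2-m^2$, which is less than $\e^2$. Then
\[
 \EE=\frac{E_0-\om q}\mu=m+\frac{\sqrt{m^2+\mu^2\delta}-m}{\mu^2}\le m+\frac\delta{2m},
\]
and $\EE-m$ has the same sign as $\delta$. So Proposition~\ref{prop:tri} applies if $\e_1^2\le2m\e_*^2$. It gives (S) or (T), together with the last two assertions of Theorem~\ref{thm:main}. These two cases exclude each other, because the $L^4_x$ norm of a trapped solution does not tend to zero. Negative times are handled by the symmetry $u(t)\mapsto\bar u(-t)$, which preserves $\HH^\e$ and $q$.

The set of data that scatter in a given time direction is open. So is the set of data that blow up, by Lemma~\ref{lem:caz}. Hence the four sets which do not involve (T) are open.

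\subsection*{The nine sets are nonempty}
Fix $\om$. From now on constants may depend on it. By symmetry it suffices to work near $\vec v=(Qe,0)$, with radial solutions that take values in $\C e$. We drop $e$ from the notation.

We first find an unstable mode. For $k>0$ consider, on real radial functions,
\[
 H(k):=L_++\mu^2k^2+4\om^2k^2(L_-+\mu^2k^2)^{-1}.
\]
Since $H(k)\ge L_+$, its essential spectrum lies in $[1,\I)$. The bottom of its spectrum is continuous in $k$ and positive for large $k$. It is negative for small $k$, because \eqref{LaQ} and $\La Q\perp\ker L_-$ give $\LR{H(k)\La Q|\La Q}=-3m+O(k^2)$. Hence $H(k)f=0$ for some $k>0$ and $f\ne0$. Put
\[
 z:=f-2i\om k(L_-+\mu^2k^2)^{-1}f.
\]
Then $e^{kt}z$ and $e^{-kt}\bar z$ solve the linearization of \eqref{eqv} at $Q$.

For $s=(s_+,s_-)$ in the square $\Gamma:=[-1,1]^2$ and small $\theta>0$, take the data
\[
 \vec v(0)=(Q,0)+\theta s_+(z,\mu kz)+\theta s_-(\bar z,-\mu k\bar z).
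\]
They have $P=0$, $d(0)\lec\theta$ and $\EE\le m+C\theta^2$. As $\theta\to0$ they converge to the standing wave, and so they lie in $\HH^\e$ for small $\theta$. For fixed $T$, uniformly on $\Gamma\times[-T,T]$,
\[
 v(t)=Q+\theta(s_+e^{kt}z+s_-e^{-kt}\bar z)+O_T(\theta^2),
\]
and the corresponding expansion holds for $w$.

Let $s_+=\pm1$. Choose first $T$ large and then $\theta$ small. Then $d(T)\simeq\theta e^{kT}$. Apply Theorem~\ref{thm:pass} with its parameter $\e$ comparable to $\theta$. If $T$ is large enough, part (1) shows that the hypothesis of part (2) holds with $t_0=T$. So the forward behavior is (S) or (B), according to the sign of
\[
 K_2(v(T))=\theta(s_+e^{kT}+s_-e^{-kT})\LR{K_2'(Q)|z}+O_T(\theta^2).
\]
By Lemma~\ref{lem:var} we have $|K_2(v(T))|\simeq d(T)$, and so $\LR{K_2'(Q)|z}\ne0$. Replacing $z$ by $-z$ if necessary, we may assume that it is positive. Thus in positive time the side $s_+=1$ of $\Gamma$ scatters and the side $s_+=-1$ blows up. In the same way, in negative time the side $s_-=1$ scatters and the side $s_-=-1$ blows up.

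Let $\mathcal S_\pm$ and $\mathcal B_\pm$ be the relatively open subsets of $\Gamma$ on which the solution scatters, respectively blows up, for $\pm t>0$. Define the continuous functions
\[
 \Phi_\pm(s):=\dist(s,\Gamma\setminus\mathcal S_\pm)-\dist(s,\Gamma\setminus\mathcal B_\pm).
\]
The cases $\Phi_\pm>0$, $\Phi_\pm<0$ and $\Phi_\pm=0$ correspond to (S), (B) and (T). There is $c>0$ such that $\Phi_\pm\ge c$ on the side $s_\pm=1$ and $\Phi_\pm\le-c$ on the side $s_\pm=-1$. By the Poincar\'e--Miranda theorem, $(\Phi_+,\Phi_-)$ takes every value in $[-c,c]^2$. So all nine combinations occur, arbitrarily close to the standing wave. When $\om=0$, the data just constructed are real and radial. This completes the proof of Theorem~\ref{thm:main}. \qed

\appendix
\section{Table of Notation}

{\small
\begin{center}
\begin{tabular}{l|l|l}
\hline
symbols & description & defined in\\
\hline
$E,P,q$ & energy, momentum, charge & Section 1\\
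$J,K_2,m$ & static energy, virial functional, $J(Q)$ & Section 1\\
$\om,\mu$ & frequency and scale of the standing wave & \eqref{sw}\\
\hline
$v,w,\pi,\EE$ & rescaled variables and energy & Section~\ref{s:gs}\\
$\QQ,d,\tilde d$ & ground states, distance, $\min(d,1)$ & Section~\ref{s:gs}\\
$\rho,p,\MM$ & densities and mass & Section~\ref{s:gs}\\
$V_\psi$ & localized virial & \eqref{defV}\\
$\si,\si_1$ & Gagliardo--Nirenberg ratios & Sections~\ref{s:gs}, \ref{s:scat}\\
$\Theta$ & stress across a plane & Lemma~\ref{lem:stress}\\
\hline
$\e_0,\eta_0,C_0$ & variational and ejection constants & Lemmas~\ref{lem:var}, \ref{lem:ej}\\
$\eta_*,\e_*$ & one-pass radius and energy level & Theorem~\ref{thm:op}\\
\hline
\end{tabular}
\end{center}}

\end{document}
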